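\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\covol}{\operatorname{covol}}

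\title{Ordinary and Measurable Colorings of Real Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join two $k$-dimensional subspaces of $\R^n$ when at least $j$ of their principal angles are right angles. For $j=k$ this says that the subspaces are orthogonal. We prove that whenever $n\neq 2k$, the chromatic number of this graph is attained by a Lebesgue measurable coloring. We also prove the density version: finite subgraphs give arbitrarily sharp bounds for the measure of an independent set. In both statements it is enough to use subspaces defined over $\Q(\sqrt2)$. Theorems of this kind were recently obtained for Euclidean spaces and the hyperbolic plane by averaging over amenable groups, a method that is not available here.
\end{abstract}

\section{Introduction and statements of results}

Let $G$ be a graph whose vertex set is a Riemannian manifold. A set of vertices is \emph{independent} if it contains no edge. The \emph{chromatic number} $\chi(G)$ is the least number of independent sets that cover the vertices. If the sets are required to be Lebesgue measurable, we obtain the \emph{measurable chromatic number} $\chi_m(G)$.

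The second quantity goes back to Falconer \cite{Fal}. It can be bounded from below by harmonic analysis (see for example \cite{BNOV}), whereas every lower bound for $\chi(G)$ has to be witnessed by a finite subgraph. The two numbers can differ \cite{Sze,Pay}. For instance, the graph of an irrational rotation of the circle has $\chi=2$ and $\chi_m=3$. Sz\'ekely \cite{Sze} conjectured that they can also differ for the unit distance graph of a Euclidean space. Davies recently proved the following.

\begin{theorem}[Davies \cite{Dav}]
For $d\geq4$, the unit distance graph of $\R^d$ satisfies $\chi=\chi_m$. Moreover, the infimum of the independence ratios of its finite subgraphs equals the supremum of the upper densities of its measurable independent sets.
\end{theorem}

OpenAI \cite{OAI} showed that any proper finite coloring of the plane can be turned into a measurable one with almost no monochromatic unit pairs. The equality $\chi=\chi_m$ is also known for $\R^3$ \cite{KKV} and for the hyperbolic plane \cite{Hyp}. All of these proofs average over a lattice of translations or over a solvable group of isometries. On a sphere of dimension at least two there is no invariant way to average arbitrary bounded functions, and Cherkashin and Voronov \cite[Section 6]{CV} point out that the corresponding problem for spheres is open. It is natural to pose it more broadly.

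\begin{question}\label{q:main}
Which isometry-invariant graphs on compact symmetric spaces satisfy $\chi=\chi_m$?
\end{question}

We answer this question for the graphs on real Grassmannians, of any rank, that are defined by orthogonality.

\subsection{Partition results}

Let $\Gr_k(\R^n)$ be the space of $k$-dimensional subspaces of $\R^n$. For $1\leq j\leq k$, let $G(n,k,j)$ be the graph on $\Gr_k(\R^n)$ in which $U$ and $V$ are adjacent if
\[
\dim (U\cap V^\perp)\geq j .
\]
The left side is the corank of the inner product on $U\times V$, so the relation is symmetric. These graphs are the real analogues of the generalized Kneser graphs. At one extreme, $j=k$, adjacent subspaces are orthogonal. At the other, $j=1$, each vertex is joined to its whole cut locus.

\begin{theorem}\label{th:partition}
If $1\leq j\leq k<n/2$ and $G=G(n,k,j)$, then $\chi(G)=\chi_m(G)$.
\end{theorem}

\begin{remark}\
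\begin{itemize}
\item Taking orthogonal complements identifies $G(n,k,j)$ with $G(n,n-k,j)$. Thus the only Grassmannians left out are those with $n=2k$.
\item A homomorphism to $G(n,k,k)$ is an orthogonal $k$-subspace representation in $\R^n$, as studied in \cite{GH}. By compactness, Theorem \ref{th:partition} says that the largest chromatic number of a finite graph with such a representation is exactly $\chi_m(G(n,k,k))$.
\item The case $k=1$ corresponds to the unit distance graph on the sphere of radius $1/\sqrt2$. We do not settle the problem of Cherkashin and Voronov for other radii.
\end{itemize}
\end{remark}

\subsection{Density results}

Give $\Gr_k(\R^n)$ its invariant probability measure, and let $\alpha(G)$ be the supremum of the measures of the measurable independent sets. For a finite graph $\Gamma$, the \emph{fractional chromatic number} $\chi_f(\Gamma)$ is the least value of $1/\delta$ for which some random independent set contains each vertex with probability at least $\delta$. For an infinite graph we take the supremum over finite subgraphs. Rotating an independent set at random shows that $\alpha(G)\leq 1/\chi_f(G)$. Our second theorem says that this bound loses nothing.

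\begin{theorem}\label{th:density}
If $1\leq j\leq k<n/2$ and $G=G(n,k,j)$, then $\chi_f(G)=1/\alpha(G)$.
\end{theorem}

\subsection{Subspaces over a number field}

Let $F=\Q(\sqrt2)$, and let $G_F$ be the countable subgraph of $G$ induced on the subspaces that have a basis in $F^n$. The two preceding theorems follow at once from the next one.

\begin{theorem}\label{th:main}
If $1\leq j\leq k<n/2$ and $G=G(n,k,j)$, then
\[
\chi(G_F)=\chi_m(G)\qquad\text{and}\qquad \chi_f(G_F)=1/\alpha(G).
\]
\end{theorem}

The field $F$ cannot be replaced by $\Q$. Godsil and Zaks \cite{GZ} showed that $G(3,1,1)$ has chromatic number $4$, while its rational points can be colored with $3$ colors.

\subsection{Counting incidences}

As in \cite{Dav} we work with arithmetic points, and as in \cite{OAI} we pass to a measurable limit in which almost no edge is monochromatic. Two arguments take the place of amenability.

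The first is a sampling theorem (Proposition \ref{prop:sampling}). Take an arbitrary family of $d$-dimensional subspaces of $F^n$ of a given height. We show that its density inside a typical $(d+1)$-dimensional subspace of slightly larger height depends only on how the family is distributed at the real and $\p$-adic places. A coloring of $G_F$ therefore has a measurable limit, but the limit lives on a product of Grassmannians over all the completions of $F$.

The second argument removes the unwanted factors. Over a $\p$-adic completion there are subspaces orthogonal to themselves. By taking limits towards them we make the coloring independent of that place (Lemma \ref{lem:one}). The field $F$ is chosen so that this works at every prime.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} fixes notation and proves the lattice point estimates that we need. The sampling theorem and its consequences occupy Section \ref{sec:incidence}. Section \ref{sec:finite} treats the finite places, and Section \ref{sec:proof} completes the proof of Theorem \ref{th:main}. Some questions are collected in Section \ref{sec:open}.

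\section{Preliminaries}\label{sec:prelim}

The material in this section is standard in kind. We prove the versions that will be used.

\subsection{Notation}

We fix $1\leq j\leq k<n/2$. Implied constants may depend on $n$, and any further dependence is shown by subscripts. The ring $\OO=\Z[\sqrt2]$ is a principal ideal domain, and its two real embeddings $q\mapsto(q^{(1)},q^{(2)})$ make it a lattice in $\R^2$. We write $\Nm q=|q^{(1)}q^{(2)}|$. For a vector or multivector $x$ over $F$, we let $|x|$ be the larger of the Euclidean norms of $x^{(1)}$ and $x^{(2)}$. The completions at a prime $\p$ are $\OO_\p\subset F_\p$, and $\widehat\OO=\prod_\p\OO_\p$. Over every field, orthogonality refers to the form $\sum x_iy_i$.

An $n\times d$ matrix $X$ over $\OO$, $\OO_\p$ or $\widehat\OO$ is \emph{primitive} if it has rank $d$ modulo every prime. Its columns then span a direct summand $\langle X\rangle$. We write $X\subset\Lambda$ if the columns lie in $\Lambda$, and $X\wedge u$ for the exterior product of the columns with $u$.

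A \emph{determinant} of a submodule $\Lambda\subset\OO^n$ of rank $d$ is the exterior product $y$ of a basis. The module $\Lambda$ is a lattice in a real space of dimension $2d$, with $\covol\Lambda=8^{d/2}|y^{(1)}||y^{(2)}|$. If $X$ is primitive, put $X^\perp=\{v\in\OO^n:X^Tv=0\}$. The Hodge dual of a determinant of $\langle X\rangle$ is a determinant of $X^\perp$, since it has coprime coordinates and represents the right subspace (cf.\ \cite{Sch}).

We often use the fact that a lattice of rank $m$ and covering radius $O(R)$ has $O(R^m/\covol)$ points in any ball of radius $R$.

\subsection{Adelic Grassmannians}

Define
\[
\GG_d=\Gr_d(\R^n)^2\times\prod_\p\Gr_d(F_\p^n),\qquad \KK=O(n)^2\times\GL_n(\widehat\OO).
\]
The compact group $\KK$ acts transitively on $\GG_d$, and also on flags of any given dimensions. A \emph{random} subspace or flag is one chosen according to the invariant probability measure, which on $\GG_d$ we call $\mu$. The map $U\mapsto U^\perp$ is a measure-preserving homeomorphism $\GG_d\to\GG_{n-d}$. Each subspace of $F^n$, and each submodule of $\OO^n$, defines a point of some $\GG_d$.

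Let $\XX_d$ be the compact space of triples consisting of two real $n\times d$ matrices with all singular values in $[1,2]$ and a primitive $n\times d$ matrix over $\widehat\OO$. Let
\[
\PP_d(N)=\{X\in\OO^{n\times d}: (X^{(1)}/N,\,X^{(2)}/N,\,X)\in\XX_d\}.
\]
We regard $\PP_d(N)$ as a subset of $\XX_d$. A module has only $O(1)$ bases in $\PP_d(N)$, because the change of basis between two of them is bounded.

Let $d<e\leq n$ and $U\in\GG_e$. For a function $\Phi$ on $\XX_d$, let $\RR\Phi(U)$ be the mean of $\Phi$ over the elements of $\XX_d$ with columns in $U$. The mean is taken with respect to Haar measure on
\[
\Big(U^{(1)}\times U^{(2)}\times\prod_\p(U_\p\cap\OO_\p^n)\Big)^d .
\]
These elements have positive measure, since an $e\times d$ matrix modulo $\p$ has rank less than $d$ with probability $O(\Nm\p^{-2})$. The operator $\RR$ commutes with $\KK$, so it preserves continuity. The case $e=n$ defines a probability measure $\nu$ on $\XX_d$. We write $\overline\Phi$ for the conditional expectation of $\Phi$ under $\nu$ given the span of the columns. This is a function on $\GG_d$.

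For nonnegative $\Phi$ on $\XX_d$ and $g$ on $\GG_{d+1}$, and a random flag $W\subset U$ of dimensions $d$ and $d+1$, we have
\begin{equation}\label{eq:compare}
\int g\,\RR\Phi\,d\mu\asymp\E\,\overline\Phi(W)g(U).
\end{equation}
To see this, choose $U$ at random and then choose $X$ as in the definition of $\RR$. The law of $X$ has density $\asymp1$ with respect to $\nu$. Indeed, both laws are $\KK$-invariant, and the laws of the real Gram matrices differ by a power of the determinant. Given $X$, the subspace $U$ is uniform among those containing the span of $X$. This proves \eqref{eq:compare}.

\subsection{Counting lemmas}

A direct summand $\Lambda\subset\OO^n$ of rank $e$ is \emph{$(C,L)$-round} if it contains $e$ independent vectors $u$ with $|u|\leq CL$ and has a determinant $y$ with $L^e\leq|y^{(i)}|\leq2^nL^e$ for $i=1,2$.

We use the following form of Ekedahl's sieve \cite{Eke,Poo}. If $P_1,P_2\in\Z[t_1,\dots,t_m]$ are coprime over $\Q$, then the points of $\Z^m$ at which $P_1$ and $P_2$ have a common prime factor larger than $z$ have upper density tending to $0$ as $z\to\infty$. Here density is taken in cubes centered at the origin.

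\begin{lemma}\label{lem:count}
Fix $1\leq d<e\leq n$, a constant $C$ and a continuous function $\Phi$ on $\XX_d$. If $\Lambda$ is $(C,L)$-round of rank $e$ and $N/L\to\infty$, then
\[
\sum_{X\in\PP_d(N),\ X\subset\Lambda}\Phi(X)=\Big(\frac{N^{2e}}{\covol\Lambda}\Big)^d\big(c\,\RR\Phi(\Lambda)+o(1)\big)
\]
uniformly in $\Lambda$, where $c=c(d,e)>0$.
\end{lemma}

\begin{proof}
By uniform approximation, we may assume that $\Phi$ depends on the matrix over $\widehat\OO$ only through its residue modulo a fixed integer. Suppose first that primitivity is required only at the primes above rational primes $p\leq z$. We are then summing over cosets of $(m\Lambda)^d$ for a fixed $m$. This lattice has covering radius $o(N)$, and the region of summation is congruent to the dilate by $N$ of a fixed Jordan measurable set. Comparing the sum with an integral gives the corresponding asymptotic formula. Its main term tends to the stated one as $z\to\infty$.

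It remains to bound the number of $X$ that lose rank at a larger prime. Let $u_1,\dots,u_e$ and $y$ be as in the definition of roundness. Then $u_1\wedge\dots\wedge u_e=ty$ with $0\neq t\in\OO$ and $|t|\ll_C1$. By Cramer's rule, $tX=(u_1\cdots u_e)X'$, where $X'$ is an $e\times d$ matrix over $\OO$ with entries $O_C(N/L)$. If $X$ loses rank modulo $\p\nmid t$, then so does $X'$. The norms of two distinct maximal minors of $X'$ are coprime polynomials in its $2de$ integer coordinates, because over $\R$ they factor into different irreducible determinants. By Ekedahl's sieve, the number of such $X$ is at most $(\epsilon_z+o(1))(N/L)^{2de}$, where $\epsilon_z\to0$ as $z\to\infty$.
\end{proof}

Taking $\Lambda=\OO^n$, we see that for $d<n$ the set $\PP_d(N)$ has $\asymp N^{2nd}$ elements and equidistributes with respect to $\nu$.

\begin{lemma}\label{lem:round}
For every $\epsilon>0$ there is a constant $C$ such that, for large $M$, the module $Y^\perp$ is $(C,M^{k/(n-k)})$-round for all but a proportion $\epsilon$ of $Y\in\PP_k(M)$.
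\end{lemma}

\begin{proof}
Put $L=M^{k/(n-k)}\leq M$. The condition on the determinant always holds. By Minkowski's second theorem, it is enough to show that few $Y$ are orthogonal to a nonzero $v\in\OO^n$ with $|v|\leq\eta L$.

After dividing by a common factor and multiplying by a unit, we may assume that $v$ is primitive, $|v^{(1)}|\asymp|v^{(2)}|$ and $|v|\ll\eta L$. The lattice $v^\perp$ has covolume $\asymp|v|^2$. It contains the vectors $v_ie_l-v_le_i$, so its covering radius is $O(M)$. The number of exceptional $Y$ is therefore
\[
\ll\sum_{0<|v|\ll\eta L}\big(M^{2(n-1)}|v|^{-2}\big)^k\ll M^{2k(n-1)}(\eta L)^{2(n-k)}=\eta^{2(n-k)}M^{2nk}.\qedhere
\]
\end{proof}

The last lemma is a familiar one of Vinogradov type (cf.\ \cite[Lemma 3.2]{GT}).

\begin{lemma}\label{lem:vin}
Let $Q$ be large and $\gamma$ small in terms of $\theta>0$. Suppose that $\|a\xi+\xi'\|_{\R/\Z}\leq\gamma$ for at least $\theta Q$ integers $a$ in an interval of length $Q$. Then $\|r\xi\|_{\R/\Z}\ll_\theta\gamma/Q$ for some integer $1\leq r\leq2/\theta$.
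\end{lemma}

\begin{proof}
Two of these integers differ by some $r\leq2/\theta$, and $\rho=\|r\xi\|_{\R/\Z}\leq2\gamma$. Assume $\rho>0$. Along each residue class modulo $r$, the points $a\xi+\xi'$ move in steps of length $\rho$. They pass through $[-\gamma,\gamma]$ at most $\rho Q+2$ times, with at most $4\gamma/\rho$ points in each passage. Hence $\theta Q\leq r(4\gamma Q+8\gamma/\rho)$, and the bound follows.
\end{proof}

\section{Incidences between subspaces over $F$}\label{sec:incidence}

\subsection{A sampling theorem}

A bounded sequence of functions $\phi=\phi_N$ on $\PP_d(N)$ \emph{converges weakly} to $g\in L^\infty(\nu)$ if the mean of $\phi\Phi$ over $\PP_d(N)$ tends to $\int g\Phi\,d\nu$ for every continuous $\Phi$. By equidistribution, every bounded sequence has a weakly convergent subsequence.

\begin{proposition}\label{prop:sampling}
Let $1\leq d\leq n-2$. Suppose that $Q\to\infty$ and $N/Q\to\infty$, and put $H=N^{d+1}/Q$. Let $\mathcal L$ be a set of $O(H^{2n})$ submodules of $\OO^n$ of rank $d+1$, each having a determinant $y$ with $H\leq|y^{(i)}|\leq2^nH$ for $i=1,2$. If $\phi:\PP_d(N)\to[-1,1]$ converges weakly to $g$, then
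\[
\limsup\frac1{H^{2n}Q^{2d}}\sum_{\Lambda\in\mathcal L}\Big|\sum_{X\subset\Lambda}\phi(X)\Big|\ll\|g\|_1 .
\]
\end{proposition}

The proof uses the classical device of switching to the complementary divisor. After the Cauchy--Schwarz inequality, it replaces the sum over $\Lambda$ by a sum over moduli of size $Q$, and these are smaller than $N$.

\begin{proof}
Extend functions on $\PP_d(N)$ by zero. Put
\[
D=N^{2n}Q^{-2(n-d)},\qquad \mathcal E=H^{2n}Q^{2d}=N^{2nd}D,
\]
and
\[
\Sigma(\psi)=\mathcal E^{-1}\sum_{\Lambda\in\mathcal L}\Big|\sum_{X\subset\Lambda}\psi(X)\Big|,\qquad\|\psi\|^2=N^{-2nd}\sum_X|\psi(X)|^2 .
\]

\emph{Step 1: two counts.} Fix a Lipschitz function $0\leq w\leq1$ on pairs of real $(d+1)$-vectors. We take it to equal $1$ when both norms lie in $[1,2^n]$, and to vanish unless both lie in $[1/2,2^{n+1}]$. Call $(\Lambda,y)$ \emph{admissible} if $\Lambda\subset\OO^n$ has rank $d+1$, $y$ is a determinant of $\Lambda$, and $w(y/H)>0$. Here $\Lambda$ need not be a direct summand.

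Let $X\in\PP_d(N)$. Since $X$ is primitive, every admissible pair with $X\subset\Lambda$ has the form $(\langle X,u\rangle,X\wedge u)$ for a unique $u\in\OO^n/\langle X\rangle$. By orthogonal projection, this quotient is a lattice of covolume $\asymp N^{-2d}$ and covering radius $O(1)$. In it, $u$ has length $O(H/N^d)=O(N/Q)$. So there are $O(D)$ such pairs, and for $\psi$ supported on $\PP_d(N)$ we get
\begin{equation}\label{eq:trivial}
\Sigma(\psi)\ll N^{-2nd}\sum_X|\psi(X)|.
\end{equation}

Now fix one such pair. If $x'\in\Lambda$ and $|x'|\leq2N$, then
\begin{equation}\label{eq:q}
X\wedge x'=qy\qquad\text{with } q\in\OO,\quad|q|\leq C_0Q,
\end{equation}
for a constant $C_0$. The value of $q$ determines $x'$ modulo $\langle X\rangle$, and nonzero vectors of $\langle X\rangle$ have length at least $N$. Thus each $q$ arises from $O(1)$ vectors $x'$, and there are $O(Q^2)$ vectors $x'$ in all.

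\emph{Step 2: switching to the modulus $q$.} Let $\psi:\PP_d(N)\to[-2,2]$, and write $X=(x,Z)$, where $x$ is the first column. By Step 1, only $O(H^{2n}Q^{2(d-1)})=O(\mathcal E/Q^2)$ pairs $(\Lambda,Z)$ contribute to $\Sigma(\psi)$. The Cauchy--Schwarz inequality and positivity give
\[
\Sigma(\psi)^2\ll\frac1{\mathcal EQ^2}\sum_{(\Lambda,y)}w(y/H)\sum_{Z\subset\Lambda}\Big|\sum_{x\in\Lambda}\psi(x,Z)\Big|^2=\frac1{\mathcal EQ^2}\sum_{|q|\leq C_0Q}S_q .
\]
The first sum runs over all admissible pairs, and $S_q$ collects the terms $\psi(x,Z)\psi(x',Z)$ that satisfy \eqref{eq:q}. By Step 1 again, $S_q\ll\mathcal E$. For fixed $\eta>0$, the $q$ with $\min_i|q^{(i)}|\leq\eta Q$ therefore contribute $O(\eta)+o(1)$.

Consider any other $q$. Then $x'=qu$ in $\OO^n/\langle X\rangle$, so $X$ and $x'$ determine $(\Lambda,y)$, and
\[
S_q=\sum_{X=(x,Z)}\psi(X)\sum_{x'\in\langle X\rangle+q\OO^n}\psi(x',Z)\,w\Big(\frac{X\wedge x'}{qH}\Big).
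\]
The set $\langle X\rangle+q\OO^n$ consists of $(\Nm q)^d$ cosets of $q\OO^n$. Since $Q\leq N$, it has $O_\eta(D)$ points in a ball of radius $O(N)$.

Fix $0<\sigma<1$ and define
\[
T_q\psi(x,Z)=\E_v\,\psi(x+qv,Z),
\]
where $v$ is uniform in $\Z^n\cap[0,\sigma N/Q)^n$. Replacing $x'$ by $x'+qv$ preserves the range of summation and changes the weight by $O(\sigma)$. Hence $\psi(x',Z)$ may be replaced by $T_q\psi(x',Z)$ at a cost of $O_\eta(\sigma\mathcal E)$.

If $T_q\psi(x',Z)\neq0$, then $(x',Z)$ is congruent modulo $q$ to a primitive matrix. Modulo $q$, the module $\langle x',Z\rangle$ is then contained in $\langle x,Z\rangle$ and has the same size, so the two are equal. This leaves $O_\eta(D)$ choices for $x$. We conclude that $S_q\ll_\eta\mathcal E(\sigma+\|T_q\psi\|)$, and so
\begin{equation}\label{eq:step2}
\Sigma(\psi)^2\ll\eta+O_\eta\Big(\sigma+\big(\E_q\|T_q\psi\|^2\big)^{1/2}\Big)+o(1).
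\end{equation}
Here $q=a+b\sqrt2$ is averaged over all integers $|a|,|b|\leq C_0Q$.

\emph{Step 3: averaging over $q$.} Partition $\R^{2n}$ into cubes of side $1/m$. A \emph{cell} is the set of $x\in\OO^n$ for which $x/N$ lies in a given cube and $x$ lies in a given residue class modulo $m!$. Let $E_i$ be the operator that averages the $i$th column over its cell. The $E_i$ are commuting orthogonal projections.

Identify $\OO^n$ with $\Z^{2n}$ and take the Fourier transform $\widehat\psi$ in the first column. At the frequency $(\xi,\xi')\in(\R/\Z)^{n}\times(\R/\Z)^n$, the multiplier of $T_q$ is
\[
\prod_{i=1}^n\E_{v_i}\exp\big(2\pi\sqrt{-1}\,v_i(a\xi_i+b\xi_i')\big).
\]
Suppose that its mean square over $q$ exceeds a fixed $\theta>0$. Then for a proportion at least $\theta/2$ of the pairs $(a,b)$, we have $\|a\xi_i+b\xi_i'\|_{\R/\Z}\ll_{\sigma,\theta}Q/N$ for all $i$. Apply Lemma \ref{lem:vin}, once with $b$ fixed and once with $a$ fixed. We find that every coordinate of $(\xi,\xi')$ is within $J/N$ of a fraction with denominator at most $J$, where $J=J(\sigma,\theta)$.

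These frequencies form a set of measure $O_J(N^{-2n})$. If $m\geq J$, the corresponding characters vary by $O(J/m)$ on each cell, so at these frequencies
\[
|\widehat\psi(\xi,\xi',Z)|\leq\sum_x|E_1\psi(x,Z)|+O(JN^{2n}/m).
\]
By Parseval's formula, $\E_q\|T_q\psi\|^2\ll\theta+O_J(\|E_1\psi\|^2+m^{-2})$. The same argument applies to every column. Together with \eqref{eq:step2}, it gives for each $i$
\begin{equation}\label{eq:step3}
\Sigma(\psi)^2\ll\eta+O_\eta(\sigma+\theta^{1/2})+O_{\eta,\sigma,\theta}\big(\|E_i\psi\|+1/m\big)+o(1).
\end{equation}

\emph{Step 4: conclusion.} Let $\mathbf 1$ be the indicator function of $\PP_d(N)$, and let $E=E_1\cdots E_d$. Then
\[
\phi=\mathbf 1\cdot E\phi+\sum_{i=1}^d\psi_i,\qquad\psi_i=\mathbf 1\cdot(I-E_i)E_1\cdots E_{i-1}\phi .
\]
We have $|\psi_i|\leq2$. Since $E\mathbf 1$ is constant on products of cells, we also have $\|E_i\psi_i\|\leq2\|\mathbf 1-E\mathbf 1\|$.

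The condition on singular values is Jordan measurable, and the proof of Lemma \ref{lem:count} approximates primitivity by congruence conditions. Hence $\limsup_N\|\mathbf 1-E\mathbf 1\|\to0$ as $m\to\infty$. In \eqref{eq:step3}, choose first $\eta$, then $\sigma$ and $\theta$, and then $m$. This makes $\limsup_N\Sigma(\psi_i)$ arbitrarily small. Finally, \eqref{eq:trivial} and weak convergence show that $\limsup_N\Sigma(\mathbf 1\cdot E\phi)\ll\|g\|_1$, uniformly in $m$.
\end{proof}

\subsection{Limits of independent sets}

Let $T\to\infty$ and put $H_i=T(\log T)^i$ for $i\geq0$. Let $\cB$ be a family of $d$-dimensional subspaces of $F^n$, which may depend on $T$. Consider the measures on $\GG_d$ given by
\begin{equation}\label{eq:measure}
\frac1{|\PP_d(H_i^{1/d})|}\sum_{\substack{X\in\PP_d(H_i^{1/d})\\ \operatorname{span}X\in\cB}}\delta_{\operatorname{span}X}.
\end{equation}
Along a subsequence they converge to $g\,d\mu$ for some $0\leq g\leq1$. We call $g$ the \emph{limit of $\cB$ at level $i$}. The complementary family has limit $1-g$. We always pass to a subsequence along which all the limits that we mention exist.

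\begin{proposition}\label{prop:flags}
Let $1\leq a<b\leq n-1$ and $l\geq i+n$. Let $\cB$ and $\cB'$ be families of subspaces of dimensions $a$ and $b$, such that no member of $\cB$ lies in a member of $\cB'$. Let $g$ be the limit of $\cB$ at level $i$. Suppose that either
\begin{enumerate}
\item[(a)] $g'$ is the limit of $\cB'$ at level $l$, or
\item[(b)] $b=n-k$ and $g'(U)=f(U^\perp)$, where $f$ is the limit of $\{U^\perp:U\in\cB'\}$ at level $l$.
\end{enumerate}
Then $g(W)g'(U)=0$ almost surely for a random flag $W\subset U$ of dimensions $a$ and $b$.
\end{proposition}

\begin{proof}
First let $b=a+1$. In this case we need only $l>i$. Put $N=H_i^{1/a}$, $H=H_l$ and $L=H^{1/b}$. Then
\[
Q=N^{b}/H=N(\log T)^{i-l}=(N/L)^b
\]
satisfies the hypotheses of Proposition \ref{prop:sampling}.

Define a random module $\Lambda$ as follows. In case (a) it is $\langle Y\rangle$, with $Y$ uniform in $\PP_b(L)$. In case (b) it is $Y^\perp$, with $Y$ uniform in $\PP_k(H^{1/k})$. In both cases $\Lambda$ takes $O(H^{2n})$ values, each with probability $O(H^{-2n})$, and it has a determinant of the required size. Given $\epsilon>0$, it is $(C,L)$-round with probability at least $1-\epsilon$ for a suitable $C$. This is clear in case (a), and in case (b) it is Lemma \ref{lem:round}.

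Let $\widetilde g$ be the weak limit of $X\mapsto1_\cB(\operatorname{span}X)$ on $\PP_a(N)$. Its conditional expectation on $\GG_a$ is $g$. Choose a continuous $\Phi:\XX_a\to[0,1]$ with $\|\widetilde g-\Phi\|_1\leq\epsilon$, and put $\phi=1_\cB-\Phi$. If $\Lambda$ is round and spans a member of $\cB'$, then by Lemma \ref{lem:count},
\[
\Big|\sum_{X\subset\Lambda}\phi(X)\Big|=\sum_{X\subset\Lambda}\Phi(X)\gg Q^{2a}\big(\RR\Phi(\Lambda)-o(1)\big),
\]
where the sums are over $X\in\PP_a(N)$. The implied constant does not depend on $C$. Taking expectations and applying Proposition \ref{prop:sampling}, we get $\int g'\,\RR\Phi\,d\mu\ll\epsilon$. By \eqref{eq:compare}, $\E\,g(W)g'(U)\ll\epsilon$. As $\epsilon$ was arbitrary, this settles the case $b=a+1$.

In general, for $a\leq d<b$, let $\cB_d$ be the family of $d$-dimensional subspaces that contain a member of $\cB$. Let $g_d$ be its limit at level $i+d-a$, and let $U_a\subset\dots\subset U_b$ be a random flag. No member of $\cB_d$ lies in a subspace from the complement of $\cB_{d+1}$, and no member of $\cB_{b-1}$ lies in a member of $\cB'$. By the first case, almost surely
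\[
g_d(U_d)\big(1-g_{d+1}(U_{d+1})\big)=0\quad(a\leq d\leq b-2),\qquad g_{b-1}(U_{b-1})g'(U_b)=0 .
\]
Since $g_a=g$, it follows that $g(U_a)g'(U_b)=0$.
\end{proof}

We now define a measure on edges. Over any completion of $F$, and for $j\leq s\leq k$, choose a random $s$-dimensional subspace $W'$. Then choose $U$ and $V^\perp$ independently and uniformly among the subspaces of dimensions $k$ and $n-k$ that contain $W'$. Over $\R$ we call the law of $(U,V)$ $\lambda^s$. Over $F_\p$ we use only $s=k$, and call the law $\lambda_\p$. Set
\[
\lambda_\infty=\frac1{k-j+1}\sum_{s=j}^k\lambda^s\times\lambda^s,\qquad\lambda=\lambda_\infty\times\prod_\p\lambda_\p .
\]
Thus $\lambda$ is a probability measure on $\GG_k\times\GG_k$, and both its marginals are $\mu$.

\begin{proposition}\label{prop:limit}
Let $\cA$ be an independent set of $G_F$, which may depend on $T$. For $i\geq1$, let $f_i$ be its limit at level $in$. If $i<l$, then $f_i(U)f_l(V)=0$ for $\lambda$-almost every $(U,V)$.
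\end{proposition}

\begin{proof}
In the construction of $\lambda$, choose at each place a random $j$-dimensional subspace $W\subset W'$. By invariance, $W\subset U$ and $W\subset V^\perp$ are both random flags.

Let $\cB$ be the family of $j$-dimensional subspaces that lie in a member of $\cA$. If $j=k$, put $g=f_i$. If $j<k$, let $g$ be the limit of $\cB$ at level $0$. In either case, $f_i(U)>0$ implies $g(W)>0$ almost surely. For $j<k$ this is Proposition \ref{prop:flags}(a), applied to the complement of $\cB$ and to $\cA$.

Since $\cA$ is independent, no member of $\cB$ is orthogonal to a member of $\cA$. Proposition \ref{prop:flags}(b) therefore gives $g(W)f_l(V)=0$ almost surely.
\end{proof}

\section{The finite places}\label{sec:finite}

\subsection{Removing one prime}

In the next lemma $n$ and $k$ are allowed to vary. Null sets on a $\p$-adic manifold are defined by Haar measure in charts. In particular, they agree with the null sets of $\lambda_\p$ on the manifold of orthogonal pairs.

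\begin{lemma}\label{lem:one}
Let $K=F_\p$ and $k\geq0$. Let $\cV$ be a nondegenerate quadratic space over $K$ of dimension $n\geq2k+1$ and Witt index at least $k$. Then there is a nondegenerate $k$-dimensional quadratic space $\tau$ such that $\tau\perp\tau$ embeds in $\cV$ and the following holds.

Let $\cC$ be a bounded closed convex subset of a separable real Hilbert space, and let $\beta$ be a bounded bilinear form that is nonnegative on $\cC\times\cC$. Let $f$ be a measurable map to $\cC$ from the open set of subspaces of $\cV$ isometric to $\tau$. If $\beta(f(U),f(U'))=0$ for almost every orthogonal pair in this set, then $\beta(g,g)=0$ for some $g\in\cC$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the zero subspace is orthogonal to itself, and there is nothing to prove.

Let $k\geq1$. Split off a hyperbolic plane and write $\cV=K\oplus\cV'\oplus K$, with the form
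\[
(a,v,b)\cdot(a',v',b')=v\cdot v'-ab'-a'b .
\]
Let $\tau'$ be given by the induction hypothesis for $\cV'$ and $k-1$. If $P,P'\subset\cV'$ are orthogonal and isometric to $\tau'$, then $(P+P')^\perp\subset\cV'$ is nondegenerate of dimension $n-2k\geq1$. By Witt's cancellation theorem, its isometry class does not depend on $P$ and $P'$. Choose $\kappa\neq0$ such that it represents $2\kappa$, and put $\tau=\tau'\perp\langle2\kappa\rangle$. A hyperbolic plane also represents $2\kappa$, so $\tau\perp\tau$ embeds in $\cV$.

For $P\cong\tau'$, $c\in\cV'$ and $r\in\kappa K^{\times2}$, let $U(P,c,r)$ be spanned by
\[
\big(1,\ c,\ \tfrac12c\cdot c-r\big)\qquad\text{and}\qquad(0,\ v,\ v\cdot c)\quad(v\in P).
\]
The first vector has square $2r$ and is orthogonal to the others, so $U(P,c,r)\cong\tau$. The parameters can be recovered rationally from the subspace, and they form a chart on an open subset of $\Gr_k(\cV)$. We write $f(P,c,r)$ for the value of $f$ there. A direct calculation shows that $U(P,c,r)\perp U(P',c-h,r')$ if and only if
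\begin{equation}\label{eq:orth}
P\perp P',\qquad h\in(P+P')^\perp,\qquad r+r'=\tfrac12h\cdot h .
\end{equation}
Thus $(P,P',c,h,r')$ are coordinates on the orthogonal pairs.

Choose $(P,P',c,h)$ at random, subject to the first two conditions in \eqref{eq:orth} and to $\frac12h\cdot h\in\kappa K^{\times2}$. We take its law to have exactly the null sets of this manifold. Independently, let $s_m$ be uniform in $\p^m\OO_\p$, and define
\[
f_m(P,c)=\E_{s_m}f(P,c,\kappa s_m^2).
\]
After passing to a subsequence, $f_m$ converges weakly, against integrable functions, to a $\cC$-valued function $g(P,c)$.

By hypothesis,
\[
\beta\big(f(P,c,\tfrac12h\cdot h-\kappa s_m^2),\ f(P',c-h,\kappa s_m^2)\big)=0
\]
almost surely on the event that the first argument is defined. The probability of this event tends to $1$, because $\kappa K^{\times2}$ is open. The law of $(P,c,\frac12h\cdot h)$ is absolutely continuous. By continuity of translation, the first argument tends in mean to $f(P,c,\frac12h\cdot h)$. Replace it by this limit, average over $s_m$, and let $m\to\infty$. As $\beta\geq0$ on $\cC\times\cC$, we obtain
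\begin{equation}\label{eq:first}
\beta\big(f(P,c,\tfrac12h\cdot h),\ g(P',c-h)\big)=0\qquad\text{almost everywhere}.
\end{equation}

Next let $u$ be a multiple of $h$, chosen measurably, with $u\cdot u=2\kappa$. The law of $(P,P',c,s_mu)$ is absolutely continuous, since a null set meets almost every line through the origin in a null set. So \eqref{eq:first} gives
\[
\beta\big(f(P,c,\kappa s_m^2),\ g(P',c-s_mu)\big)=0\qquad\text{almost surely}.
\]
This time the second argument tends in mean to $g(P',c)$. Replacing it by its limit, averaging over $s_m$ and letting $m\to\infty$, we find that $\beta(g(P,c),g(P',c))=0$ almost everywhere. By Fubini's theorem there is a $c$ for which $P\mapsto g(P,c)$ satisfies the hypothesis for $\cV'$ and $k-1$. The induction hypothesis completes the proof.
\end{proof}

The lemma applies to $F_\p^n$ for every $\p$. Indeed, the quaternion algebra $(-1,-1)$ splits over $F_\p$. For odd $\p$ it already splits over $\Q_p$, and for $\p\mid2$ it splits because $F_\p$ is a quadratic extension of $\Q_2$. Hence the sum of three squares is isotropic and the sum of four squares is hyperbolic. It follows that the sum of $n$ squares has Witt index at least $\lfloor(n-1)/2\rfloor\geq k$.

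\subsection{Large primes}

\begin{lemma}\label{lem:large}
If $\phi,\phi'\in L^2(\Gr_k(F_\p^n))$ are real and $\phi$ has mean zero, then
\[
\Big|\int\phi(U)\phi'(V)\,d\lambda_\p\Big|\ll(\Nm\p)^{-1/2}\|\phi\|_2\|\phi'\|_2 .
\]
\end{lemma}

\begin{proof}
Put $\rho=1/\Nm\p$, and let $\Lambda=V^\perp\cap\OO_\p^n$ for a random $V$. Give $\OO_\p^{n\times k}$ its Haar probability measure. Let $E_i$ denote integration in the $i$th column, and let $\mathbf 1$ be the indicator function of the primitive matrices. For real $\psi$ supported on the primitive matrices, let $R\psi(\Lambda)$ be its mean over $\Lambda^k$. By the Cauchy--Schwarz inequality,
\[
\|R\psi\|_2^2\leq\E\,\psi(x,Z)\psi(x',Z),
\]
where the $k+1$ columns of $(x,x',Z)$ are independent and uniform in $\Lambda$. If they were uniform in $\OO_\p^n$ instead, the right side would be $\|E_1\psi\|_2^2$.

Both laws are invariant under $\GL_n(\OO_\p)$. On primitive matrices with $k$ or $k+1$ columns, they are therefore constant multiples of Haar measure, with constants $\asymp1$. Under either law, given a primitive $(x,Z)$, the matrix $(x,x',Z)$ fails to be primitive with probability at most $\rho$. Here we use that $n-k\geq k+1$. By the inequality $2|ab|\leq a^2+b^2$, these matrices contribute $O(\rho\|\psi\|_2^2)$. The same holds for any column, so
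\[
\|R\psi\|_2^2\ll\|E_i\psi\|_2^2+\rho\|\psi\|_2^2\qquad(1\leq i\leq k).
\]

Regard $\phi$ as a function on primitive matrices, extended by zero. Since it has mean zero, $\phi=\sum_i\psi_i$, where $\psi_i=\mathbf 1\cdot(I-E_i)E_1\cdots E_{i-1}\phi$. Fix all the columns but the $i$th. Then $\mathbf 1$ either vanishes identically or equals $1$ outside a set of measure at most $\rho$. Hence $\|E_i\psi_i\|_2\ll\rho^{1/2}\|\phi\|_2$, and so $\|R\phi\|_2\ll\rho^{1/2}\|\phi\|_2$. Up to a constant factor $\asymp1$, the function $R\phi$ is the conditional expectation of $\phi(U)$ given $V$. The lemma follows.
\end{proof}

\section{Measurable colorings}\label{sec:proof}

\subsection{The two real places}

Passing to density points is a standard step, used for example in \cite{Fal,DP}. The ultrafilter at the end of the next proof is a simple form of an invariant lifting \cite{IT}.

\begin{lemma}\label{lem:real}
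Let $B_1,\dots,B_r\subset\Gr_k(\R^n)^2$ be Borel sets with $\lambda_\infty(B_i\times B_i)=0$. Then each $B_i$ has measure at most $\alpha(G)$. If the $B_i$ cover almost every point, then $\chi_m(G)\leq r$.
\end{lemma}

\begin{proof}
Let $B_i'$ be the set of density points of $B_i$. Suppose that $U,V\in B_i'$, and that $\dim(U\cap V^\perp)$ has the same value $s\geq j$ in both coordinates. The group $\GL_n(\R)^2$ acts transitively on the pairs with this value of $s$, by $(U,V)\mapsto(\gamma U,\gamma^{-T}V)$. On this orbit $\lambda^s\times\lambda^s$ has a positive smooth density. So the set of $\gamma$ for which $\gamma U$ and $\gamma^{-T}V$ both lie in $B_i$ is null. On the other hand, both orbit maps are submersions. If $\gamma$ is uniform in a small ball about the identity, each of the two points therefore lies in $B_i$ with probability close to $1$. This is a contradiction.

It follows that for every $\rho\in O(n)$, the Borel set
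\[
I_i=\{U\in\Gr_k(\R^n):(U,\rho U)\in B_i'\}
\]
is independent in $G$. When $U$ and $\rho$ are random, $(U,\rho U)$ is uniformly distributed. The expected measure of $I_i$ is thus the measure of $B_i$, which proves the first claim.

For the second claim, fix $\rho$ such that the $I_i$ cover almost every point. Take an ultrafilter $\mathcal U$ on $O(n)$ that contains every measurable set of density $1$ at the identity, and put
\[
I_i^*=\big\{U:\{\gamma\in O(n):\gamma U\in I_i\}\in\mathcal U\big\}.
\]
These sets cover every point, since $\mathcal U$ contains all conull sets. They are independent, since any two members of $\mathcal U$ intersect. Finally, $I_i^*$ contains every density point of $I_i$ and no density point of its complement, so it is Lebesgue measurable.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Clearly $\chi(G_F)\leq\chi_m(G)$ and $\chi_f(G_F)\leq1/\alpha(G)$. We prove the reverse inequalities together. In each case we first construct a standard probability space $\Omega$, a number $\delta>0$ and measurable functions $f_i:\Omega\times\GG_k\to[0,1]$ such that
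\begin{equation}\label{eq:data}
\E_\omega f_i(\omega,U)\geq\delta\ \text{ a.e.},\qquad\E_\omega\int f_i(\omega,U)f_l(\omega,V)\,d\lambda=0\quad(i<l).
\end{equation}

For the first equality, partition the vertices of $G_F$ into $r=\chi(G_F)$ independent sets. Let $\Omega=\{1,\dots,r\}$ with the uniform measure, and let $\delta=1/r$. Let $f_i(\omega,\cdot)$ be the limit at level $in$ of the class $\omega$. Then \eqref{eq:data} follows from Proposition \ref{prop:limit}.

For the second equality, put $\delta=1/\chi_f(G_F)$. By compactness, there is a random independent set $\cA$ of $G_F$ that contains each vertex with probability at least $\delta$. For each $T$, the measures \eqref{eq:measure} attached to $\cA$ at the levels $n,2n,\dots$ form a random element of a compact metrizable space. Along a subsequence their laws converge. Let $\Omega$ be the support of the limiting law, equipped with that law. Each $\omega\in\Omega$ is the sequence of limits of some independent sets depending on $T$, so Proposition \ref{prop:limit} applies to it. The densities $f_i(\omega,\cdot)$ of its terms satisfy \eqref{eq:data}.

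From here on the two cases are treated alike. Let $f$ be a weak limit in $L^2$ of a subsequence of the $f_i$. Letting $l\to\infty$ and then $i\to\infty$ in \eqref{eq:data}, we get
\begin{equation}\label{eq:self}
0\leq f\leq1,\qquad\E_\omega f(\omega,U)\geq\delta\ \text{ a.e.},\qquad\E_\omega\int f(\omega,U)f(\omega,V)\,d\lambda=0 .
\end{equation}

Fix $0<\epsilon<\delta$. Choose a finite set $S$ of primes such that the bound in Lemma \ref{lem:large} is at most $\epsilon\|\phi\|_2\|\phi'\|_2$ for $\p\notin S$. For $\p\in S$, view $f$ as a map from $\Gr_k(F_\p^n)$ to the $L^2$ space of the remaining variables, including $\omega$. The first two conditions in \eqref{eq:self} say that this map takes values in a bounded closed convex set $\cC$. The third gives the hypothesis of Lemma \ref{lem:one}, with $\beta$ defined by integrating over $\omega$ and the remaining factors of $\lambda$. That lemma produces a function of the remaining variables which again satisfies \eqref{eq:self}. After doing this for each $\p\in S$, we may assume that $f$ depends on no place in $S$.

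For $\p\notin S$, the operator defined by $\lambda_\p$ fixes the constants and has norm at most $\epsilon$ on their orthogonal complement, which it preserves. The tensor product of these operators has the same properties. For $U\in\Gr_k(\R^n)^2$, let $\bar f(\omega,U)$ be the integral of $f$ over the finite places. As $f^2\leq f$, we have
\[
0\geq\bar f(\omega,U)\bar f(\omega,V)-\epsilon\big(\bar f(\omega,U)\bar f(\omega,V)\big)^{1/2}
\]
for almost every $\omega$ and $\lambda_\infty$-almost every $(U,V)$. Hence the sets
\[
B_\omega=\{U:\bar f(\omega,U)>\epsilon\}
\]
satisfy $\lambda_\infty(B_\omega\times B_\omega)=0$ for almost every $\omega$. Moreover, almost every $U$ lies in $B_\omega$ with probability at least $\delta-\epsilon>0$.

In the first case the sets $B_1,\dots,B_r$ cover almost every point, and Lemma \ref{lem:real} gives $\chi_m(G)\leq r$. In the second case the expected measure of $B_\omega$ is at least $\delta-\epsilon$, and Lemma \ref{lem:real} gives $\alpha(G)\geq\delta-\epsilon$. Letting $\epsilon\to0$ completes the proof. \qed

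\section{Open questions}\label{sec:open}

Our proof depends on the fact that adjacency in $G(n,k,j)$ can be expressed by inclusions between subspaces. This fails for angles other than the right angle.

\begin{question}
Does $\chi=\chi_m$ hold for the graph on $\Gr_k(\R^n)$, with $n>2k$, defined by an arbitrary nonzero list of principal angles?
\end{question}

The graph $G(2k,k,k)$ is a perfect matching, and both of its chromatic numbers are $2$. For smaller $j$, the induction in Lemma \ref{lem:one} leaves no room for the vector $h$.

\begin{question}
Do Theorems \ref{th:partition} and \ref{th:density} hold for $G(2k,k,j)$ when $j<k$?
\end{question}

Because of the repeated weak limits, the proof gives no bound on the size of the finite subgraphs that it produces.

\begin{question}
How many vertices does a subgraph $\Gamma$ of $G=G(n,k,j)$ need in order that $1/\chi_f(\Gamma)\leq\alpha(G)+\epsilon$?
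\end{question}

\end{document}
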